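\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title[A Short Proof of Twisted Quantization]
{A Short Proof of the Twisted Quantization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dn}{\mathcal{D}^{\mathrm{nor}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\n}{\mathfrak{n}}
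\newcommand{\m}{\mathfrak{m}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\what}{\widehat}
\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\Ad}{\opn{Ad}}
\newcommand{\ad}{\opn{ad}}
\newcommand{\D}{\opn{D}}
\newcommand{\cp}{\opn{cp}}
\newcommand{\MC}{\opn{MC}}
\newcommand{\Del}{\opn{Del}}
\newcommand{\geo}{\opn{geo}}
\newcommand{\Ch}{\opn{Ch}}
\newcommand{\Tw}{\overline{\opn{TwOb}}}
\newcommand{\Coc}{\overline{\opn{Coc}}}
\newcommand{\Pois}{\mathsf{PoisDef}}
\newcommand{\Ass}{\mathsf{AssDef}}
\newcommand{\twq}{\opn{tw{.}quant}}

\begin{document}

\begin{abstract}
Yekutieli's Twisted Quantization Theorem matches the twisted Poisson
deformations of a smooth algebraic variety with its twisted associative
deformations. We give a short proof. It covers all complete parameter algebras,
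and includes the compatibilities with first order brackets, change of
parameters and \'etale morphisms. The gauge gerbe of a twisted deformation is
carried to the other side by a fiber product, without being decomposed into
descent data. The only deep input is Kontsevich's formality morphism for
affine space.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\numberwithin{equation}{subsection}

\subsection{Deformation Quantization} \label{subsec:defs}
Fix a field $\K$ of characteristic $0$ and a smooth algebraic variety $X$ over
it. Varieties are integral and separated. A {\em parameter algebra} is a
complete noetherian local commutative $\K$-algebra $(R,\m)$ with $R/\m=\K$.

An {\em $R$-deformation} of $\OO_X$ consists of a flat and $\m$-adically
complete sheaf of $R$-algebras $\cA$, and an augmentation
$\K\ot_R\cA\iso\OO_X$. In the {\em associative} case $\cA$ is associative and
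unital. In the {\em Poisson} case it is also commutative, and carries an
$R$-bilinear Poisson bracket that vanishes modulo $\m$. Isomorphisms
respecting all of this structure are called {\em gauge transformations}.
Reducing $\frac12(a\star b-b\star a)$, respectively $\{a,b\}$, modulo $\m^2$
gives a gauge invariant pairing
$\OO_X\times\OO_X\to(\m/\m^2)\ot\OO_X$, the {\em first order bracket}.

M. Kontsevich quantized Poisson manifolds in \cite{Ko1}. In \cite{Ko2} he
proposed that on an algebraic variety the quantization should be a stack of
algebroids. A. Yekutieli \cite{Ye4} found the matching notion on the Poisson
side. A {\em twisted deformation}, of either kind, is a family of locally
defined deformations indexed by a gerbe, whose automorphism groups are
identified with the inner gauge groups of the deformations. He proved that
the two kinds correspond bijectively.

\subsection{Lifting Gerbes}
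The proof in \cite{Ye4} converts twisted deformations into descent data on an
affine covering, and then transports the descent data. We transport the gerbe
itself.

Deformations form a presheaf of crossed groupoids $P$, and twisted
deformations are its twisted objects. Dropping the requirements that the gerbe
be a stack and that its coupling be bijective, we arrive at {\em cocycles}.
This does not change the set of equivalence classes (Proposition
\ref{prop:coc}), and the new description $\Coc(X,P)$ of that set is functorial
in $P$ by composition.

Call $F:E\to P$ a {\em lifting morphism} if objects lift up to isomorphism,
$1$-morphisms lift, and $2$-morphisms lift uniquely once their feedbacks have
been lifted (Definition \ref{dfn:lift}).

\begin{thm}[Lifting]
A lifting morphism $E\to P$ induces a bijection $\Coc(X,E)\to\Coc(X,P)$. Its
inverse sends $G$ to the fiber product $G\times_{P_1}E_1$.
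\end{thm}

This is Theorem \ref{thm:lift}. Its proof is formal and involves no cohomology.

\subsection{The Formality Correspondence}
We therefore need one presheaf $E$ with lifting morphisms to both kinds of
deformations. We work on {\em charts}, meaning affine varieties that admit
\'etale coordinates. There deformations are described by the DG Lie algebras
$\cT$ of polyderivations and $\Dn$ of normalized polydifferential operators
(Theorem \ref{thm:geo}).

\begin{thm}[\'Etale Formality]
On charts there are surjective quasi-isomorphisms of DG Lie algebras
$\cT\xleftarrow{p}\e\xrightarrow{q}\Dn$. They are natural for \'etale
morphisms, and induce antisymmetrization on cohomology.
\end{thm}

See Theorem \ref{thm:form}. Since $p$ and $q$ are surjective with acyclic
kernels, every lifting problem for them is solved by successive approximation.
This yields $E$ (Theorem \ref{thm:E}).

\subsection{The Twisted Quantization Theorem}

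\begin{thm}[Twisted Quantization, {\cite[Theorem 11.1]{Ye4}}]
Suppose $\R\subset\K$. Up to twisted gauge equivalence, the twisted Poisson
$R$-deformations of $\OO_X$ are in canonical bijection with the twisted
associative ones. The bijection is compatible with first order brackets,
with homomorphisms $R\to R'$, and with \'etale morphisms $X'\to X$.
\end{thm}

The full statement is Theorem \ref{thm:main}. The proof is the following
diagram of bijections.
\begin{equation} \label{eqn:diagram}
\vcenter{\xymatrix@C=5ex@R=5ex{
\Tw\bigl(\Pois(R,\OO_X)\bigr) \ar@{-->}[rr]^{\twq} & &
\Tw\bigl(\Ass(R,\OO_X)\bigr) \\
\Coc\bigl(X,\Del(\cT,R)\bigr) \ar[u]^{\geo_*} &
\Coc(X,E) \ar[l]_-{p_*} \ar[r]^-{q_*} &
\Coc\bigl(X,\Del(\Dn,R)\bigr) \ar[u]_{\geo_*}
}}
\end{equation}

\subsection{Discussion of Related Work}
The argument of \cite{Ye4} uses an obstruction theory for pronilpotent gerbes
to trivialize gauge gerbes on affine open sets, and a decomposition theorem to
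pass to descent data. It then needs homotopy invariance theorems for descent
data and for the Deligne crossed groupoid. Its formality morphism, taken from
\cite{Ye2}, depends on a covering with coordinates, so independence of that
choice must be proved.

Several of these steps have alternatives. M. Van den Bergh \cite{VdB} removed
the covering from the formality theorem. M. Prasma \cite{Pr} derived the
invariance of descent data from homotopy limits. For nilpotent parameters one
can use the nerve comparison of \cite{BGNT} together with the descent theorems
of \cite{Hi1, Ba}. D. Calaque and G. Halbout \cite{CH} work directly with Lie
descent data. All of these routes still require a comparison of gerbes with
descent data, and an invariance theorem for the latter. The present proof
requires neither. In another direction, J.P. Pridham \cite{Pd} quantizes
singular and derived spaces by operadic and $\infty$-categorical methods.

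Our tools have the following origins. The use of cocycle categories to classify
gerbes is due to J.F. Jardine \cite{Ja}. Gerbes bound by a crossed module, and
their change of coefficients, are due to R. Debremaeker \cite{Db}. The closest
precedent for Theorem \ref{thm:lift} is the work of E. Aldrovandi and B. Noohi
\cite{AN}, who lift such a gerbe along a butterfly by a fiber product. Our $E$
is in effect a butterfly with many objects. Lemma \ref{lem:approx} is the
surjective case of the method of \cite{GM}.

Steps 1--3 in the proof of Theorem \ref{thm:form} are a condensed form of
Van den Bergh's construction \cite{VdB}, which builds on \cite{Ko1, Ye2}.
Step 4 combines the bar-cobar construction, also used in \cite{Ye4}, with the
usual path object \cite{Bn}. Theorem \ref{thm:geo} is Yekutieli's \cite{Ye3}.
We reprove it along his outline, with universal localization in place of Ore
theory.

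What we believe to be new is the way these are put together: formality is
turned into a pair of surjections before any deformation is considered, and
twisted quantization then becomes a fiber product. The results we quote are
stated in Section \ref{sec:back}. From \cite{Ye4} we take only definitions.

\section{Background on Crossed Groupoids and DG Lie Algebras} \label{sec:back}
\numberwithin{equation}{section}

For an object $i$ of a groupoid $G$ we write $G(i)$ for its automorphism
group. Set theory is handled with universes, and gerbes are small. We suppress
the coherence isomorphisms of fibered categories.

A {\em crossed groupoid} $P$ consists of a groupoid $P_1$, a functor
$x\mapsto P_2(x)$, $g\mapsto\Ad(g)$ from $P_1$ to groups, and homomorphisms
$\D:P_2(x)\to P_1(x)$, such that
\[ \D(\Ad(g)a)=g\,\D(a)\,g^{-1},\qquad \Ad(\D a)\,b=aba^{-1}. \]
One calls $\Ad$ the {\em twisting} and $\D$ the {\em feedback}. A presheaf $P$
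of crossed groupoids on $X$ is a {\em stack of crossed groupoids} if $P_1$ is a
stack and all the presheaves $P_2(x)$ are sheaves.

The two examples are $\Pois(R,\OO_X)$ and $\Ass(R,\OO_X)$. Over an open set
$U$, the groupoid $P_1$ consists of the $R$-deformations $\cA$ of $\OO_U$ and
their gauge transformations. The group $P_2(\cA)$ is
$\Gamma(U,\opn{Exp}(\m\cA))$, formed using the Poisson bracket or the
commutator, and $\D(\exp a)=\exp(\ad a)$.

\begin{dfn}[{\cite[Section 4]{Ye4}}] \label{dfn:tw}
Let $P$ be a stack of crossed groupoids on $X$. A {\em twisted object}
$(G,A,\cp)$ of $P$ consists of a gerbe $G$, a morphism $A:G\to P_1$, and group
isomorphisms $\cp:G(i)\to P_2(Ai)$ for the local objects $i$ of $G$. These
{\em couplings} commute with restriction, and satisfy
\begin{equation} \label{eqn:cp}
\D(\cp h)=A(h),\qquad \cp(ghg^{-1})=\Ad(Ag)(\cp h)
\end{equation}
for $h\in G(i)$ and $g:i\to j$. A {\em twisted gauge transformation} to
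$(G',A',\cp')$ consists of an equivalence $\Phi:G\to G'$ and an isomorphism
$\phi:A\Rightarrow A'\Phi$ with
\begin{equation} \label{eqn:mor}
\cp'(\Phi h)=\Ad(\phi_i)(\cp h).
\end{equation}
The set of equivalence classes is $\Tw(P)$.
\end{dfn}

Twisted deformations are the twisted objects of the two examples. The first
order bracket of a twisted deformation is glued from those of the
deformations $Ai$.

Put $R_k:=R/\m^{k+1}$, and $R\hot V:=\lim_k R_k\ot V$ for a vector space $V$.
This is a flat $R$-module, and $R_k\ot_R(R\hot V)=R_k\ot V$; see
\cite[Tags 06LD and 05GG]{St}. The module $\m\hot V$ is defined likewise, and
is exact in $V$. Graded spaces are completed degree by degree.

Let $\g$ be a DG Lie algebra. The set $\MC(\m\hot\g)$ consists of the elements
$\om\in\m\hot\g^1$ with $\dd\om+\frac12[\om,\om]=0$. Put
$\dd_\om:=\dd+[\om,-]$. The group $\opn{Exp}(\m\hot\g^0)$ acts on this set by
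\begin{equation} \label{eqn:gauge}
\exp(\ga)\cdot\om=\om-\sum_{j\ge0}\frac{(\ad\ga)^j}{(j+1)!}\,(\dd_\om\ga),
\end{equation}
and $\exp(\ad\ga)$ intertwines $\dd_\om$ with $\dd_{\exp(\ga)\cdot\om}$. The
action groupoid is denoted by $\Del_1(\g,R)$. The operator applied to
$\dd_\om\ga$ in (\ref{eqn:gauge}) is invertible, so $\exp(\ga)$ fixes $\om$
exactly when $\dd_\om\ga=0$. If $\ga\equiv0$ modulo $\m^k$, then
$\exp(\ga)\cdot\om\equiv\om-\dd\ga$ modulo $\m^{k+1}$.

A {\em chart} is an affine variety $U=\opn{Spec}C$ that admits an \'etale
morphism $(x_1,\ldots,x_n):U\to\mathbf{A}^n_\K$. The coordinates are not part
of the data. We use four DG Lie algebras attached to $C$:
\begin{itemize}
\item $\cT(C)$, the polyderivations, with the Schouten bracket and zero
differential;
\item $\cD(C)$, the polydifferential operators, with the Gerstenhaber bracket;
\item $\cH(C)$, the normalized Hochschild cochains, with the same bracket;
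\item $\Dn(C):=\cD(C)\cap\cH(C)$.
\end{itemize}
A cochain is normalized if it vanishes whenever an argument is $1$. In the last
three algebras the differential is the bracket with the multiplication. All
four begin with $C$ in degree $-1$. Differential operators extend uniquely
along \'etale homomorphisms, so $\cT$, $\cD$ and $\Dn$ are functorial for
these. Antisymmetrization is the map $\Upsilon_1:\cT(C)\to\Dn(C)$ given by
\[ \Upsilon_1(\xi_1\wedge\cdots\wedge\xi_r)(a_1,\ldots,a_r)
:=\tfrac{1}{r!}\det\bigl(\xi_i(a_j)\bigr). \]

\begin{thm}[Hochschild--Kostant--Rosenberg] \label{thm:HKR}
The map $\Upsilon_1$, and the inclusions of $\Dn(C)$ in $\cD(C)$ and in
$\cH(C)$, are quasi-isomorphisms.
\end{thm}

See \cite{HKR} and \cite[Section 4]{Ye1}, and recall that normalization does
not change cohomology.

\begin{thm}[Kontsevich, {\cite[Sections 6--7]{Ko1}}] \label{thm:Ko}
The map $\Upsilon_1$ is the first component of an $\mathrm{L}_\infty$ morphism
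$\Upsilon=\{\Upsilon_k\}:\cT(\R[y_1,\ldots,y_n])\to\cD(\R[y_1,\ldots,y_n])$
with these properties.
\begin{enumerate}
\item[(K1)] For $\al_1,\ldots,\al_k$ of given degrees, the operator
$\Upsilon_k(\al_1,\ldots,\al_k)$ has bounded order. Its coefficients are
obtained from those of the $\al_i$ by multidifferential operators with
constant coefficients.
\item[(K2)] $\Upsilon$ is $\opn{GL}_n(\R)$-equivariant.
\item[(K3)] For $k\ge2$, $\Upsilon_k(\al_1,\ldots,\al_k)$ vanishes if all the
$\al_i$ are vector fields, or if one of them is a linear vector field.
\end{enumerate}
\end{thm}

For sign conventions see \cite{AMM}. Below they only affect the sign of the
constant $\lambda_\cT$.

We also need two general facts about an $\mathrm{L}_\infty$ morphism
$\Psi:\g\to\h$ between DG Lie algebras.
\begin{enumerate}
\item[(L1)] {\em Twisting} \cite[Section 7]{VdB}. Let $\theta\in\g^1$ solve the
Maurer--Cartan equation, and suppose the sums below are finite. Then
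$\theta':=\sum_{j\ge1}\frac1{j!}\Psi_j(\theta,\ldots,\theta)$ solves it too,
and the maps
$\sum_{j\ge0}\frac1{j!}\Psi_{j+k}(\theta,\ldots,\theta,\al_1,\ldots,\al_k)$
form an $\mathrm{L}_\infty$ morphism $(\g,\dd_\theta)\to(\h,\dd_{\theta'})$.
\item[(L2)] {\em Bar-cobar} \cite[Section 2.2 and Proposition 3.3.2]{Hi2}.
There is a functorial DG Lie quasi-isomorphism $\zeta:L(\g)\to\g$. The morphism
$\Psi$ corresponds naturally to a DG Lie homomorphism $\psi:L(\g)\to\h$. The
complex $\g$ is a subcomplex of $L(\g)$, on which $\zeta$ is the identity and
$\psi$ is $\Psi_1$. In particular
$\opn{H}(\psi)=\opn{H}(\Psi_1)\opn{H}(\zeta)$.
\end{enumerate}

\section{DG Lie Algebras and Deformations of Charts}

Let $U=\opn{Spec}C$ be a chart. Take $\g:=\cT$ in the Poisson case and
$\g:=\Dn$ in the associative case. An element $\om\in\m\hot\g^1(C)$ defines an
operation
\[ \{a,b\}:=\Upsilon_1(\om)(a,b),\qquad\text{respectively}\qquad
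a\star b:=ab+\om(a,b), \]
on the sheaf $R\hot\OO_U$. By the definitions of the Schouten and Gerstenhaber
brackets, this is an $R$-deformation $\cA_\om$ exactly when $\om$ is an MC
element. Likewise, for $\ga\in\m\hot\g^0(C)$ the operator $\exp(\ga)$ is a
gauge transformation $\cA_\om\to\cA_{\om'}$ exactly when
$\om'=\exp(\ga)\cdot\om$. For $a\in\m\hot C=\m\hot\g^{-1}(C)$ we have
\begin{equation} \label{eqn:lambda}
[\ga,a]=\ga(a),\qquad \dd_\om a=\ad_{\cA_\om}(\lambda_\g\,a),
\end{equation}
where $\lambda_\cT=\pm2$ and $\lambda_{\Dn}=1$.

Thus $\Del_1(\g(C),R)$ becomes a crossed groupoid $\Del(\g,R)(U)$ when we
attach to $\om$ the group $\Gamma(U,\opn{Exp}(\m\cA_\om))$. Up to rescaling by
$\lambda_\g$ this is the Deligne crossed groupoid \cite{Ge}. By
(\ref{eqn:lambda}) its structure is determined by the DG Lie algebra
$\m\hot\g(C)$. So it is functorial in $R$ and for \'etale morphisms of charts.

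\begin{thm}[Geometrization] \label{thm:geo}
The functor $\geo:\om\mapsto\cA_\om$ is an equivalence from $\Del_1(\g(C),R)$
to the groupoid of $R$-deformations of $\OO_U$.
\end{thm}

\begin{proof}
Step 1. Let $\cA$ be a deformation, and put $\cA_k:=R_k\ot_R\cA$. Flatness
gives exact sequences
\[ 0\to(\m^k/\m^{k+1})\ot\OO_U\to\cA_k\to\cA_{k-1}\to0, \]
and they stay exact on sections over an affine open set $V$. So
$\cA(V)=\lim\cA_k(V)$ maps onto $\OO(V)$. By induction on $k$, any linear
section of this map yields isomorphisms $R_k\ot\OO(V)\cong\cA_k(V)$, and hence
$R\hot\OO(V)\cong\cA(V)$.

\medskip\noindent
Step 2. We show that an isomorphism $\cA(U)\to\cA'(U)$ of augmented algebras
(associative or Poisson) extends uniquely to the sheaves.

Let $0\ne s\in C$, with a lift $\tilde s\in\cA_k(U)$. Let $B$ be the
$R_k$-algebra obtained from $\cA_k(U)$ by universally adjoining an inverse of
$\tilde s$. An inverse of $s$ commutes with $C$, so $B/\m B=C_s$. In
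$\cA_k(U_s)$ the element $\tilde s$ is invertible modulo a nilpotent ideal,
hence invertible. The resulting map $B\to\cA_k(U_s)$ is bijective modulo $\m$,
and its target is free over $R_k$. Since $\m R_k$ is nilpotent, it is
bijective.

By this universal property our isomorphism extends uniquely to each
$\cA_k(U_s)$. In the Poisson case the extension preserves brackets, by the
quotient rule. Uniqueness makes the extensions compatible as $s$ and $k$ vary,
and the claim follows. From now on we work with global sections.

\medskip\noindent
Step 3: the Poisson case. As $C$ is smooth, the section in Step 1 can be chosen
multiplicative. Then $\cA(U)\cong R\hot C$ as commutative algebras, and the
bracket is given by an element of $\m\hot\cT^1(C)$. A gauge transformation
$\cA_\om\to\cA_{\om'}$ is an algebra automorphism of $R\hot C$ congruent to the
identity. Its logarithm is a derivation, so it lies in $\m\hot\cT^0(C)$.

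\medskip\noindent
Step 4: the associative case. The complex $N:=\cH(C)/\Dn(C)$ is acyclic by
Theorem \ref{thm:HKR}, and $N^{-1}=0$. Images in $\m\hot N$ are marked by a bar.

Choose the section in Step 1 to preserve $1$. The product of $\cA(U)$ is then
given by some $\om\in\MC(\m\hot\cH(C))$. Suppose $\bar\om\equiv0$ modulo
$\m^k$, as is true for $k=1$. Since $\Dn(C)$ is a subalgebra, the
Maurer--Cartan equation gives $\dd\bar\om\equiv0$ modulo $\m^{k+1}$. Hence
$\bar\om\equiv\dd\bar\ga$ modulo $\m^{k+1}$ for some $\ga\in\m^k\hot\cH^0(C)$.
Replacing $\om$ by $\exp(\ga)\cdot\om$ raises $k$ by one. The product of these
transformations converges, and carries $\om$ into $\m\hot\Dn(C)$.

Finally let $\om,\om'\in\MC(\m\hot\Dn(C))$. A gauge transformation
$\cA_\om\to\cA_{\om'}$ fixes $1$, so it is $\exp(\ga)$ for a unique
$\ga\in\m\hot\cH^0(C)$. If $\bar\ga\equiv0$ modulo $\m^k$, then
(\ref{eqn:gauge}) gives $\dd\bar\ga\equiv0$ modulo $\m^{k+1}$. But $\dd$ is
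injective on $N^0$, so $\bar\ga\equiv0$ modulo $\m^{k+1}$. By induction
$\bar\ga=0$.
\end{proof}

\section{Twisted Objects and Cocycles}

The open subsets of $X$ that are charts form a basis $\Ch(X)$ of the topology,
closed under pairwise intersection. In this section presheaves are presheaves
on $\Ch(X)$. We use the standard facts that sheaves and stacks on $\Ch(X)$ are
the same as on $X$, and that a fibered category has an associated stack
\cite[Chapter II]{Gi}.

\begin{dfn}
Let $P$ be a presheaf of crossed groupoids. A {\em cocycle} $(G,A,\cp)$ in $P$
consists of
\begin{enumerate}
\item a small category $G$ fibered in groupoids over $\Ch(X)$, locally nonempty
and locally connected;
\item a morphism $A:G\to P_1$;
\item homomorphisms $\cp:G(i)\to P_2(Ai)$ that commute with restriction and
satisfy (\ref{eqn:cp}).
\end{enumerate}
A {\em morphism of cocycles} is a pair $(\Phi,\phi)$ as in Definition
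\ref{dfn:tw}, where now $\Phi$ need not be an equivalence. The set of connected
components of the category of cocycles is denoted by $\Coc(X,P)$.
\end{dfn}

A morphism $F:E\to P$ induces $F_*:\Coc(X,E)\to\Coc(X,P)$ by composition.

\begin{prop} \label{prop:coc}
If $P$ is a stack of crossed groupoids on $X$, then restriction to $\Ch(X)$
gives a bijection $\Tw(P)\to\Coc(X,P)$.
\end{prop}

\begin{proof}
Let $(G,A,\cp)$ be a cocycle. We first make its coupling bijective. Let
$G^{\mathrm e}$ have the same objects as $G$. Its arrows $i\to j$ over an open
set are symbols $g\cdot a$, with $g:i\to j$ in $G$ and $a\in P_2(Ai)$, subject
to $(gh)\cdot a=g\cdot(\cp(h)\,a)$ for $h\in G(i)$. Put
\begin{gather*}
(g'\cdot a')\circ(g\cdot a):=(g'g)\cdot\bigl(\Ad(Ag)^{-1}(a')\,a\bigr),\\
A(g\cdot a):=A(g)\D(a),\qquad \cp(h\cdot a):=\cp(h)\,a .
\end{gather*}
The composition is that of a semidirect product. It respects the relation in
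the left factor by the second equation of (\ref{eqn:cp}). It does so in the
right factor because $\Ad(Ah)=\Ad(\D\cp h)$ is conjugation by $\cp h$. We get a
cocycle $G^{\mathrm e}$ with a morphism $G\to G^{\mathrm e}$. Every automorphism
in $G^{\mathrm e}$ is uniquely of the form $1\cdot a$, so its coupling is
bijective.

The stack $G^+$ associated to $G^{\mathrm e}$ is a gerbe on $X$. Since $P_1$ is
a stack, $A$ extends to $G^+$. The automorphism presheaves of objects of
$G^{\mathrm e}$ are already sheaves, so they do not change. Any object $i$ of
$G^+$ locally has an isomorphism $u$ to an object of $G^{\mathrm e}$, and we put
$\cp(h):=\Ad(Au)^{-1}\cp(uhu^{-1})$. By (\ref{eqn:cp}) this is independent of
$u$, so these local sections of the sheaf $P_2(Ai)$ glue. Thus $G^+$ is a
twisted object.

A morphism of cocycles $(\Phi,\phi):G\to G'$ extends to $G^{\mathrm e}$ by
$g\cdot a\mapsto\Phi(g)\cdot\Ad(\phi_i)(a)$, and then to $G^+\to G'^+$. By
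(\ref{eqn:mor}) this morphism of gerbes is bijective on automorphism sheaves,
hence an equivalence. So $G\mapsto G^+$ defines a function
$\Coc(X,P)\to\Tw(P)$. It is inverse to restriction, because $G\to G^+$ is a
morphism of cocycles, and is an equivalence when $G$ comes from a twisted
object.
\end{proof}

\begin{dfn} \label{dfn:lift}
A morphism of crossed groupoids $F:E\to P$ is a {\em lifting morphism} if
$E_1\to P_1$ is essentially surjective and full, and the homomorphism
\begin{equation} \label{eqn:cart}
(F,\D):E_2(x)\to P_2(Fx)\times_{P_1(Fx)}E_1(x)
\end{equation}
is bijective for every object $x$. For presheaves we require this over each
$U\in\Ch(X)$.
\end{dfn}

For example, $\geo$ is the identity on $2$-morphisms, so it is a lifting
morphism by Theorem \ref{thm:geo}.

\begin{thm}[Lifting] \label{thm:lift}
Let $F:E\to P$ be a lifting morphism of presheaves of crossed groupoids, with
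$E$ small. Then $F_*:\Coc(X,E)\to\Coc(X,P)$ is bijective.
\end{thm}

\begin{proof}
For a cocycle $(G,A,\cp)$ in $P$ let $F^*G:=G\times_{P_1}E_1$. Its objects are
triples $(i,x,u)$ with $u:Ai\iso Fx$. An arrow $(i,x,u)\to(j,y,v)$ is a pair
$(g:i\to j,\ e:x\to y)$ with $v\circ A(g)=F(e)\circ u$. The projection
$F^*G\to G$ is surjective on objects and full. Hence $F^*G$ is locally nonempty
and locally connected.

Map $F^*G$ to $E_1$ by the other projection. If $(h,e)$ is an automorphism of
$(i,x,u)$, then
\[ \D\bigl(\Ad(u)(\cp h)\bigr)=u\,A(h)\,u^{-1}=F(e). \]
So we can define $\cp(h,e)\in E_2(x)$ as the preimage of
$\bigl(\Ad(u)(\cp h),\,e\bigr)$ under (\ref{eqn:cart}). This pair is
multiplicative in $(h,e)$, and compatible with conjugation and restriction.
Since (\ref{eqn:cart}) is injective, the same holds for $\cp(h,e)$. Thus $F^*G$
is a cocycle in $E$.

A morphism $(\Phi,\phi):G\to G'$ induces a morphism $F^*G\to F^*G'$, namely
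$(i,x,u)\mapsto(\Phi i,x,u\phi_i^{-1})$. So $F^*$ is defined on components. The
first projection, with the isomorphisms $u^{-1}$, is a morphism
$F_*F^*G\to G$. For a cocycle $(G,A,\cp)$ in $E$, the rules $i\mapsto(i,Ai,1)$
and $g\mapsto(g,Ag)$ define a morphism $G\to F^*F_*G$. Hence $F^*$ is inverse
to $F_*$.
\end{proof}

Cocycles can also be pulled back along an \'etale morphism $f:X'\to X$. Let $P$
and $P'$ be presheaves of crossed groupoids on $\Ch(X)$ and $\Ch(X')$. Suppose
we are given morphisms $P(U)\to P'(U')$ whenever $f(U')\subset U$, compatible
with restrictions.

For a cocycle $G$ in $P$, let the objects of $G'$ over $U'$ be the pairs
$(U,i)$, where $f(U')\subset U\in\Ch(X)$ and $i$ is an object of $G$ over $U$.
Put
\[ \opn{Hom}\bigl((U,i),(V,j)\bigr):=
\varinjlim_{f(U')\subset W\subset U\cap V}\opn{Hom}_G(i|_W,j|_W), \]
a filtered colimit over $W\in\Ch(X)$. As $f$ is continuous, $G'$ is locally
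nonempty and locally connected. Composing $A$ and $\cp$ with the given
morphisms makes it a cocycle in $P'$, functorially in $G$. We obtain a function
\begin{equation} \label{eqn:pull}
\Coc(X,P)\to\Coc(X',P').
\end{equation}
The fibered category $G'$ does not depend on $P$ or $P'$. Therefore
(\ref{eqn:pull}) intertwines $F_*$ and $F'_*$, for any $F:E\to P$ and
$F':E'\to P'$ that commute with the given morphisms.

\section{From DG Lie Surjections to Lifting Morphisms}

\begin{lem} \label{lem:approx}
Let $p:\e\to\g$ be a surjective quasi-isomorphism of DG Lie algebras, with
kernel $\n$.
\begin{enumerate}
\item The functor $\Del_1(\e,R)\to\Del_1(\g,R)$ is surjective on objects.
\item This functor is full.
\item For $\om\in\MC(\m\hot\e)$ the complex $(\m\hot\n,\dd_\om)$ is acyclic.
\end{enumerate}
\end{lem}

\begin{proof}
In each part there is an error term $r\in\m^k\hot\n$, initially with $k=1$,
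such that $\dd r\equiv0$ modulo $\m^{k+1}$. Since $\n$ is acyclic,
$r\equiv\dd\eta$ modulo $\m^{k+1}$ for some $\eta\in\m^k\hot\n$. A correction
by $\eta$ raises $k$ by one, and the corrections converge.

(1) Lift a given MC element to some $\om\in\m\hot\e^1$. Take
$r:=\dd\om+\frac12[\om,\om]$, so that $\dd r=-[\om,r]$. Replace $\om$ by
$\om-\eta$.

(2) Given an arrow $p\om\to p\om'$, lift it to $\opn{Exp}(\m\hot\e^0)$ and let
the lift act on $\om$. It remains to connect $\om$ to $\om'$ by an element of
$\opn{Exp}(\m\hot\n^0)$ when $p\om=p\om'$. Take $r:=\om-\om'$, so that
$\dd r=-\frac12[\om+\om',r]$. Replace $\om$ by $\exp(\eta)\cdot\om$.

(3) Take a $\dd_\om$-cocycle $r$, so that $\dd r=-[\om,r]$. Replace it by
$r-\dd_\om\eta$.
\end{proof}

\begin{thm}[Correspondence] \label{thm:E}
Let $U=\opn{Spec}C$ be a chart, and let
$\cT(C)\xleftarrow{p}\e\xrightarrow{q}\Dn(C)$ be surjective quasi-isomorphisms
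of DG Lie algebras. Then there is a crossed groupoid $E$ with
$E_1=\Del_1(\e,R)$, such that $p$ and $q$ induce lifting morphisms
\[ \Del(\cT,R)(U)\leftarrow E\to\Del(\Dn,R)(U). \]
This diagram is functorial in $R$ and in $(U,\e,p,q)$.
\end{thm}

\begin{proof}
Write $P:=\Del(\cT,R)(U)$, $Q:=\Del(\Dn,R)(U)$ and $\lambda:=\lambda_\cT$. For
$\om\in\MC(\m\hot\e)$ and $a\in\m\hot\e^{-1}$ put
\[ \langle a\rangle_\om:=
\bigl(\exp(\lambda\,pa),\ \exp(\dd_\om a),\ \exp(qa)\bigr)
\in P_2(p\om)\times E_1(\om)\times Q_2(q\om). \]
Let $E_2(\om)$ be the set of all these triples.

Consider the bilinear operation $[a,b]_\om:=[\dd_\om a,b]$ on $\m\hot\e^{-1}$.
Each of the continuous maps $\lambda p$, $\dd_\om$ and $q$ carries it to the Lie
bracket of the target. For $\lambda p$ and $q$ this follows from
(\ref{eqn:lambda}), and for $\dd_\om$ from $\dd_\om^2=0$. Write the
Baker--Campbell--Hausdorff series in some fixed way as a sum of iterated
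brackets, and evaluate it on $a,b$ using $[-,-]_\om$. The sum $c$ converges, and
$\langle a\rangle_\om\langle b\rangle_\om=\langle c\rangle_\om$. Also
$\langle a\rangle_\om^{-1}=\langle-a\rangle_\om$. So $E_2(\om)$ is a subgroup.

Let an arrow $\exp(\ga):\om\to\om'$ act on triples componentwise. It sends
$\langle a\rangle_\om$ to $\langle\exp(\ad\ga)a\rangle_{\om'}$. Let $\D$ be the
middle projection. By (\ref{eqn:lambda}), $p$ and $q$ send the middle component
to the feedbacks of the outer ones. Hence the axioms of a crossed groupoid hold
componentwise, and the outer projections give morphisms $E\to P$ and $E\to Q$.
The construction involves no choices, so it is functorial.

We check that $E\to P$ is a lifting morphism; the case of $Q$ is symmetric.
By Lemma \ref{lem:approx}(1,2), only (\ref{eqn:cart}) remains. An element of
its target has the form $(\exp(\lambda b),\exp(\ga))$, with $\dd_\om\ga=0$ and
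$p\ga=\dd_{p\om}b$. Choose $a$ with $pa=b$. Then $\ga-\dd_\om a$ is a cocycle in
$(\m\hot\opn{Ker}p,\dd_\om)$. By Lemma \ref{lem:approx}(3) it equals
$\dd_\om a'$ with $pa'=0$. So $\langle a+a'\rangle_\om$ is a preimage.

If $\langle a\rangle_\om$ lies in the kernel of (\ref{eqn:cart}), then $pa=0$
and $\dd_\om a=0$. By the same lemma $a=\dd_\om c$ with $c$ of degree $-2$.
As $\Dn(C)$ vanishes in that degree, $qa=0$. Hence $\langle a\rangle_\om=1$.
\end{proof}

\section{\'Etale Formality}

\begin{thm}[\'Etale Formality] \label{thm:form}
Suppose $\R\subset\K$. For every chart $\opn{Spec}C$ there are surjective
quasi-isomorphisms of DG Lie algebras
\[ \cT(C)\xleftarrow{\ p\ }\e(C)\xrightarrow{\ q\ }\Dn(C), \]
functorial for \'etale homomorphisms $C\to C'$, such that
$\opn{H}(q)=\opn{H}(\Upsilon_1)\opn{H}(p)$.
\end{thm}

\begin{proof}
Step 1: a resolution of $C$. Let $J$ be the completion of $C\ot C$ along the
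diagonal, and $I$ the kernel of $J\to C$, so that $I/I^2=\Omega^1_C$. We view
$J$ as a $C$-algebra through the left factor, and put $\tau(a):=1\ot a$.

Let $B$ be the commutative $C$-algebra that carries the universal $C$-linear
map $\varphi:\Omega^1_C\to B\hot_C I$ lifting the canonical map
$\Omega^1_C\to B\ot_C I/I^2$. To see that it exists, choose coordinates $x$ and
put $z_i:=\tau(x_i)-x_i$. Then $J=C[[z]]=\tau(C)[[z]]$. The algebra $B$ is the
polynomial ring $C[b_{i\mu}]$, where $\mu$ runs over the multi-indices with
$|\mu|\ge2$, and
\[ y_i:=\varphi(\dd x_i)=z_i+\sum\nolimits_\mu b_{i\mu}z^\mu. \]

Let $\Omega$ be the de Rham algebra of $B$ over $\K$. Let $S$ be the degreewise
completion of $\Omega\ot C$ along the diagonal of $C$, so
\[ S=\Omega\hot_C J=\Omega[[z]]=\Omega[[y]]. \]
The differential $\dd\ot1$ extends to a continuous derivation $\nabla$ of $S$,
with $\nabla\tau=0$ and $\nabla z_i=-\dd x_i$. The data
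$(S,\nabla,\tau,\varphi)$ do not depend on $x$, and are functorial for \'etale
homomorphisms.

In coordinates we can also write
\[ S=\bigl(\tau(C)\ot\K[b]\ot{\textstyle\bigwedge}(\nabla b,\nabla z)\bigr)[[z]], \]
and then $\nabla$ is the $\tau(C)$-linear de Rham differential in the variables
$b,z$. Let $\epsilon:S\to C$ set these variables and their differentials to
zero, so that $\epsilon\tau=1$. On monomials of positive total degree in
$b,z,\nabla b,\nabla z$, contract with the Euler field and divide by that
degree. This is a $\tau(C)$-linear homotopy between $1$ and $\tau\epsilon$.

For $\g=\cT,\cD$ put $\what\g:=S\ot_{\tau,C}\g(C)$. The differential of $\g(C)$
is $C$-linear. So the inclusion $\iota:\g(C)\to\what\g$ is a homotopy
equivalence of complexes, with homotopy inverse $\epsilon\ot1$.

Differential operators on the right factor of $\Omega\ot C$ extend to $S$, and
$\partial/\partial x_i$ becomes $\partial/\partial z_i$. This identifies
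$\what\g$ with the DG Lie algebra of $\Omega$-linear polyderivations,
respectively polydifferential operators, in the variables $z$ with coefficients
in $S$. We may equally use the variables $y$. The differential is $[\nabla,-]$,
plus the Hochschild differential in the case of $\what\cD$. The maps $\iota$
are natural DG Lie homomorphisms.

\medskip\noindent
Step 2: an $\mathrm{L}_\infty$ quasi-isomorphism $\what\cT\to\what\cD$. Let
$\dd_y$ be the differential of $\Omega$, applied to the coefficients of series
in $y$. Then
\[ \nabla=\dd_y+\theta,\qquad
\theta:=\sum\nolimits_i\nabla(y_i)\,\partial/\partial y_i . \]
Since $\nabla^2=0$, the element $\theta$ solves the Maurer--Cartan equation for
$\dd_y$.

By (K1) the formulas for $\Upsilon$ extend, $\Omega$-multilinearly and
continuously, to coefficients in $\Omega[[y]]$, and they commute with $\dd_y$.
The $\mathrm{L}_\infty$ identities and (K3) persist by continuity. Property
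(K2) holds for matrices in $\opn{GL}_n(B)$, because $\opn{GL}_n(\R)$ is Zariski
dense in $\opn{GL}_n$. Define
\[ \Psi_k(\al_1,\ldots,\al_k):=\sum_{j\ge0}\tfrac1{j!}\,
\Upsilon_{j+k}(\underbrace{\theta,\ldots,\theta}_{j},\al_1,\ldots,\al_k). \]
Each extra $\theta$ raises the form degree by one and lowers the operator
degree by one. The latter is at least $-1$, so the sum is finite. By (K3) we
have $\sum_{j\ge1}\frac1{j!}\Upsilon_j(\theta,\ldots,\theta)=\theta$. So (L1)
says that $\Psi:\what\cT\to\what\cD$ is an $\mathrm{L}_\infty$ morphism for the
differentials of Step 1.

The terms with $j\ge1$ have positive form degree, so $\epsilon$ kills them.
Thus $(\epsilon\ot1)\circ\Psi_1\circ\iota=\Upsilon_1$, and
\begin{equation} \label{eqn:H}
\opn{H}(\Psi_1)\opn{H}(\iota)=\opn{H}(\iota)\opn{H}(\Upsilon_1).
\end{equation}
By Theorem \ref{thm:HKR}, $\Psi_1$ is a quasi-isomorphism.

\medskip\noindent
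Step 3: naturality. Other coordinates $x'$ give $y'=My$, where
$M\in\opn{GL}_n(C)$ is the Jacobian matrix. By (K2), the variables $y$ and $y'$
give the same extension of $\Upsilon$. The difference
$\theta'-\theta=\dd_y-\dd_{y'}$ sends $y'$ to $(\dd M)y$. So it is a linear
vector field with coefficients in $\Omega^1$, and by (K3) it does not affect
$\Psi$. Thus $\Psi$ is independent of $x$.

An \'etale homomorphism $C\to C'$ takes coordinates to coordinates, and hence
preserves $y$ and $\theta$. So it commutes with $\Psi$.

\medskip\noindent
Step 4: surjections. Put $L:=L(\what\cT)$. By (L2) we have natural DG Lie
quasi-isomorphisms
\[ \cT(C)\xrightarrow{\ \iota\ }\what\cT\xleftarrow{\ \zeta\ }L
\xrightarrow{\ \psi\ }\what\cD\xleftarrow{\ \iota\ }\Dn(C). \]
Let $\what\g[t,\dd t]$ be the tensor product of $\what\g$ with the de Rham
algebra of $\K[t]$. Define $\e(C)$ to be the DG Lie subalgebra of
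\[ \cT(C)\times\what\cT[t,\dd t]\times L\times\what\cD[t,\dd t]\times\Dn(C) \]
formed by the tuples $(\al,u,l,v,\beta)$ with
\[ u(0)=\iota\al,\qquad u(1)=\zeta l,\qquad v(0)=\iota\beta,\qquad v(1)=\psi l. \]
Let $p$ and $q$ be the outer projections.

The projection $\e(C)\to\cT(C)\times L\times\Dn(C)$ is surjective, by linear
interpolation. Hence so are $p$ and $q$. Its kernel consists of the pairs of
paths that vanish at both ends, and has cohomology
$\opn{H}(\what\cT\times\what\cD)[-1]$. The connecting homomorphism is
\[ (\al,l,\beta)\mapsto(\zeta l-\iota\al,\ \psi l-\iota\beta). \]
It is surjective, so its kernel is $\opn{H}(\e(C))$. Since $\iota$, $\zeta$ and
$\psi$ are quasi-isomorphisms, this kernel projects bijectively onto
$\opn{H}(\cT(C))$ and onto $\opn{H}(\Dn(C))$. On it we have
$\beta=\opn{H}(\Upsilon_1)\al$, by (L2) and (\ref{eqn:H}).
\end{proof}

\section{Twisted Quantization}

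Let $P(R,X)$ be $\Pois(R,\OO_X)$ or $\Ass(R,\OO_X)$, and accordingly let $\g$ be
$\cT$ or $\Dn$. Since $\geo$ is a lifting morphism, Theorem \ref{thm:lift} and
Proposition \ref{prop:coc} give a bijection
\begin{equation} \label{eqn:geo}
\geo_*:\Coc\bigl(X,\Del(\g,R)\bigr)\iso\Tw\bigl(P(R,X)\bigr).
\end{equation}

Let $\sigma:R\to R'$ be a homomorphism of parameter algebras, and $f:X'\to X$ an
\'etale morphism of varieties. They induce morphisms
$\Del(\g,R)(U)\to\Del(\g,R')(U')$ for charts with $f(U')\subset U$. Under
(\ref{eqn:geo}), the pullback (\ref{eqn:pull}) becomes a function
\[ \opn{ind}_{\sigma,f}:\Tw\bigl(P(R,X)\bigr)\to\Tw\bigl(P(R',X')\bigr). \]

\begin{rem}
This agrees with the function of the same name in \cite[Section 9]{Ye4}, which
is specified as follows. Take finite affine coverings $\{U_k\}$ of $X$ and
$\{U'_l\}$ of $X'$ with $f(U'_l)\subset U_{\rho(l)}$; we may use charts. In the
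gauge gerbe $G$ choose objects $i_k$ over $U_k$, and arrows
$s_{kk'}:i_k\to i_{k'}$ over the intersections. Identify each $Ai_k$ with some
$\cA_{\om_k}$. Apply $\sigma\hot f^*$ to the descent datum
\[ \bigl(\om_k,\ A(s_{kk'}),\ \cp(s_{kk''}^{-1}s_{k'k''}s_{kk'})\bigr), \]
and take the class on $X'$ that has the resulting descent datum.

These choices are objects and arrows of the cocycle $\geo^*G$. They yield
objects and arrows, indexed by $\{U'_l\}$, in its pullback and then in the
associated twisted object. By the construction of (\ref{eqn:pull}) these have
exactly the required descent datum.
\end{rem}

\begin{thm}[Twisted Quantization] \label{thm:main}
Suppose $\R\subset\K$. For every smooth variety $X$ and every parameter algebra
$R$ over $\K$ there is a bijection
\[ \twq:\Tw\bigl(\Pois(R,\OO_X)\bigr)\iso\Tw\bigl(\Ass(R,\OO_X)\bigr), \]
determined by Kontsevich's morphism $\Upsilon$, such that\textup{:}
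\begin{enumerate}
\item[(i)] $\twq\circ\opn{ind}_{\sigma,f}=\opn{ind}_{\sigma,f}\circ\twq$ for
every homomorphism of parameter algebras $\sigma:R\to R'$ and every \'etale
morphism of varieties $f:X'\to X$.
\item[(ii)] Twisted deformations that correspond under $\twq$ have the same
first order bracket.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:E} to the diagrams of Theorem \ref{thm:form}. We get a
presheaf $E$ on $\Ch(X)$ with lifting morphisms
\[ \Del(\cT,R)\xleftarrow{\ p\ }E\xrightarrow{\ q\ }\Del(\Dn,R). \]
By Theorem \ref{thm:lift} and (\ref{eqn:geo}), all solid arrows in
(\ref{eqn:diagram}) are bijections. Define $\twq$ so that this diagram commutes.

(i) The crossed groupoids $E(U)$, and the morphisms $p$ and $q$, are functorial
in $R$ and for \'etale morphisms of charts. Hence $p_*$ and $q_*$ commute with
the pullback (\ref{eqn:pull}).

(ii) Corresponding classes come from a single cocycle in $E$. Near any point
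they therefore have local objects $\cA_{p\om}$ and $\cA_{q\om}$, for one element
$\om\in\MC(\m\hot\e(C))$. The image $\om_1$ of $\om$ in $(\m/\m^2)\ot\e^1(C)$ is
a cocycle. By Theorem \ref{thm:form}, the difference
$q\om_1-\Upsilon_1(p\om_1)$ is a Hochschild coboundary. As $C$ is commutative,
such a coboundary is symmetric in its two arguments. So for $a,b\in C$ we have
\[ \tfrac12\bigl((q\om_1)(a,b)-(q\om_1)(b,a)\bigr)=\Upsilon_1(p\om_1)(a,b). \]
The two sides are the first order brackets of $\cA_{q\om}$ and $\cA_{p\om}$.
\end{proof}

\begin{rem}
The proof gives an explicit description of $\twq$. Start with a twisted Poisson
deformation $(G,A,\cp)$. Form the triples $(i,\om,u)$, where $i$ is an object of
$G$ over a chart, $\om\in\MC(\m\hot\e(C))$ and $u:Ai\iso\cA_{p\om}$. Such a
triple has automorphism group $E_2(\om)$. Divide the arrows by the automorphisms
$\langle a\rangle_\om$ with $qa=0$, represent $(i,\om,u)$ by $\cA_{q\om}$, and
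pass to the associated stack. Exchanging the roles of $p$ and $q$ gives the
inverse.
\end{rem}

\begin{rem}
The hypothesis $\R\subset\K$ enters only through the coefficients of $\Upsilon$.
The proof works over any field of characteristic $0$ over which a morphism as
in Theorem \ref{thm:Ko} is given.
\end{rem}

\end{document}
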